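\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\hk}{{\mathcal H}_k}
\newcommand{\F}{{\mathcal F}}
\newcommand{\fM}{\lfloor M\rfloor}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\vskip 6pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Weak Separation and Interpolation on the Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A finite or infinite sequence $\Lambda=\{\lambda_i\}$ of distinct points of the
polydisk $\D^d$ is {\it interpolating} if restriction to $\Lambda$ maps
$H^\infty(\D^d)$ onto $l^\infty(\Lambda)$. Its {\it interpolation constant}
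$K(\Lambda)$ is the least $K$ such that all data of modulus at most $1$ can be
interpolated with norm at most $K$. The Gleason distance on $\D^d$ is
\[
\rho(z,\lambda)=\max\{|f(z)|:\|f\|_\infty\le 1,\ f(\lambda)=0\}
=\max_{1\le n\le d}\left|\frac{z^n-\lambda^n}{1-\overline{\lambda^n}z^n}\right| ,
\]
where the superscripts denote coordinates.

{\bf Definition:} $\Lambda$ is {\it weakly separated} if
$\inf_{i\ne j}\rho(\lambda_i,\lambda_j)>0$. It is {\it strongly separated} if some
bounded sequence $\{\chi_i\}$ in $H^\infty(\D^d)$ satisfies
$\chi_i(\lambda_j)=\delta_{ij}$.

Each positive definite kernel $k$ on $\D^d$ assigns to $\Lambda$ a
{\it normalized Grammian}
\[
G^k_{ij}=G^k(\lambda_i,\lambda_j)
=\frac{k(\lambda_i,\lambda_j)}{\sqrt{k(\lambda_i,\lambda_i)k(\lambda_j,\lambda_j)}} .
\]
For $d=1$, L.~Carleson \cite{car} showed that interpolation is equivalent to strong
separation, and also to weak separation together with boundedness of the Grammian
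of the Szeg\H{o} kernel. For $d\ge2$, B.~Berndtsson, S.-Y.~Chang and K.-C.~Lin
\cite{bcl} showed that the last pair of conditions is no longer sufficient.

J.~Agler and J.~McCarthy \cite{am} obtained a characterization on the bidisk by
using many kernels at once. We shall call a kernel $k$ on $\D^d$ {\it admissible}
if
\begin{equation}\label{eq:adm}
\bigl(1-\overline{\phi(\lambda)}\phi(z)\bigr)\,k(\lambda,z)\ \ge\ 0
\end{equation}
for all $\phi$ in the closed unit ball of $H^\infty(\D^d)$. When $d=2$, And\^o's
inequality \cite{ando} shows that it is enough to test the two coordinate
functions, and that is the definition used in \cite{am}.

\begin{theorem}\label{thm:am}{\bf [Agler and McCarthy]}
For a sequence $\Lambda$ in $\D^2$, consider the conditions

(a) there is one constant $M$ with $G^k\le MI$ for all admissible $k$;

(b) there is one constant $N$ with $NG^k\ge I$ for all admissible $k$.

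\noindent
Then $\Lambda$ is interpolating if and only if (b) holds, and this happens if and
only if $\Lambda$ is strongly separated and (a) holds.
\end{theorem}

M.~Raghupathi and B.~Wick \cite{rw} extended this to Schur--Agler classes in more
variables, again assuming strong separation, and A.~Biswas and V.~Chandel
\cite{bc} treated algebras defined by test functions. For recent work on the Hardy
spaces of the polydisk see \cite{cd}, and for sufficient conditions in terms of
$\rho$ see \cite{mal}.

Theorem~\ref{thm:am} asks for more than Carleson's theorem in two respects: the
separation that accompanies the Grammian bound is strong, and there are
uncountably many kernels. We show that the first requirement can be dropped and
that the second cannot.

Let $\sigma$ be normalized Lebesgue measure on $\T^d$. A {\it weight} is a function
$w\in L^1(\sigma)$ that is bounded below by a positive constant. We write $k^w$ for
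the reproducing kernel of the closure of the polynomials in $L^2(w\sigma)$.

\begin{theorem}\label{thm:main}
Let $d\ge1$. For a sequence $\Lambda$ in $\D^d$ the following are equivalent:

(i) For each admissible kernel $k$, the matrix $G^k$ is bounded.

(ii) For each weight $w$, the sum $\sum_i 1/k^w(\lambda_i,\lambda_i)$ is finite.

(iii) There are $\phi_i\in H^\infty(\D^d)$ with $\phi_i(\lambda_i)=1$ and
$\sup_{\D^d}\sum_i|\phi_i|^2<\infty$.

(iv) $\Lambda$ is a finite union of interpolating sequences.

\noindent
Moreover, $\Lambda$ is interpolating if and only if it is weakly separated and
satisfies these conditions.
\end{theorem}

No uniformity is assumed in (i) or (ii), and (ii) involves only the diagonal of the
kernels. The proof also gives estimates. Write $\fM$ for the integer part of $M$.

\begin{theorem}\label{thm:quant}
Suppose that
\begin{equation}\label{eq:M}
\sum_i\frac1{k^w(\lambda_i,\lambda_i)}\ \le\ M\int w\,d\sigma
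\qquad\mbox{for all weights } w,
\end{equation}
as is the case if $G^k\le MI$ for all admissible $k$. Then $\Lambda$ is a union of
at most $\fM$ interpolating sequences. If also
$\rho(\lambda_i,\lambda_j)\ge\delta$ for $i\ne j$, where $0<\delta<1$, then
\[
K(\Lambda)\le M\,(e/\delta)^{M-1}\qquad\mbox{and}\qquad
K(\Lambda)\le C_M\,(1/\delta)^{\fM-1},
\]
with $C_M$ depending only on $M$. The exponent $\fM-1$ is the best possible for
every $M\ge1$.
\end{theorem}

Our second main result says that (i) cannot be reduced to countably many kernels,
even if we allow inadmissible ones and assume strong separation with constants
tending to $1$. As in (i), each Grammian may have its own bound.

\begin{theorem}\label{thm:count}
Let $d\ge2$, and let $\mathcal K$ be a countable family of kernels on $\D^d$, each
of which has a bounded normalized Grammian on every interpolating sequence. (All
admissible kernels do.) Then there is a sequence $\Lambda$ in $\D^d$ that is not
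interpolating, although:

(1) there are $\chi_i\in H^\infty(\D^d)$ with $\chi_i(\lambda_j)=\delta_{ij}$ and
$\|\chi_i\|_\infty\to1$;

(2) $G^k$ is bounded for each $k$ in $\mathcal K$;

(3) $G^k$ is invertible, and $G^k-I$ is compact, for each admissible $k$ in
$\mathcal K$.
\end{theorem}

So there is no countable family of kernels for which interpolation is equivalent to
separation, weak or strong, together with boundedness of each Grammian. Agler and
McCarthy ask in \cite{am} whether strong separation implies interpolation on
$\D^2$. Theorem~\ref{thm:count} shows that it does not, even for sequences that are
also interpolating for $H^2(\D^2)$ and for countably many other prescribed spaces
with admissible kernels.

Theorems~\ref{thm:main} and \ref{thm:quant} are proved in Section~\ref{sec:main},
and Theorem~\ref{thm:count} in Sections~\ref{sec:finite} and \ref{sec:glue}.

These results should be set beside the theorem of A.~Aleman, M.~Hartz, J.~McCarthy
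and S.~Richter \cite{ahmr}: for the multiplier algebra of a complete Pick space,
interpolation is equivalent to weak separation and boundedness of one Grammian.
Condition (iii) comes from \cite{am}, where it is shown to be equivalent to (a) when
$d=2$. That a weakly separated union of two interpolating sequences is
interpolating goes back to N.~Varopoulos \cite{var}; we do not use this. The idea of
studying interpolation in a uniform algebra through all its spaces $H^2(\mu)$ is
found in work of E.~Amar \cite{amar} and of B.~Cole, K.~Lewis and J.~Wermer
\cite{clw}.

Our criterion is not a geometric one, and we leave the following open.

\begin{question}
Can condition (ii) be expressed directly in terms of the positions of the points?
\end{question}

\section{Background on kernels and weights}

Let $\hk$ be the Hilbert space with reproducing kernel $k$, and let $g_i$ be the
unit vector in the direction of $k(\lambda_i,\cdot)$. Then
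$G^k_{ij}=\langle g_i,g_j\rangle$, and by duality $G^k\le MI$ if and only if
\begin{equation}\label{eq:bessel}
\sum_i\frac{|f(\lambda_i)|^2}{k(\lambda_i,\lambda_i)}
=\sum_i|\langle f,g_i\rangle|^2\le M\|f\|^2\qquad(f\in\hk).
\end{equation}
Admissibility means that every $\phi\in H^\infty(\D^d)$ gives a multiplication
operator $M_\phi$ on $\hk$ of norm at most $\|\phi\|_\infty$. Its adjoint satisfies
$M_\phi^*g_i=\overline{\phi(\lambda_i)}g_i$.

If $w$ is a weight, the closure of the polynomials in $L^2(w\sigma)$ embeds in the
Hardy space $H^2(\sigma)$. So $k^w$ exists, and
\begin{equation}\label{eq:chr}
\frac1{k^w(\lambda,\lambda)}
=\inf\Bigl\{\int|p|^2w\,d\sigma:\ p\mbox{ a polynomial},\ p(\lambda)=1\Bigr\}.
\end{equation}
The kernel $k^w$ is admissible. Indeed, (\ref{eq:adm}) holds for polynomials of norm
at most $1$, and every function in the unit ball of $H^\infty(\D^d)$ is a pointwise
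limit of these.

We need two standard facts. The averaging argument for the first is the one used in
\cite{am}.

\begin{lemma}\label{lem:riesz}
If $K(\Lambda)\le K$ and $k$ is admissible, then $K^{-2}I\le G^k\le K^2I$.
\end{lemma}

\bp
Given signs $\epsilon_i=\pm1$, take $\phi$ of norm at most $K$ with
$\phi(\lambda_i)=\epsilon_i$. Then $M_\phi^*$ interchanges the finite sums
$\sum c_ig_i$ and $\sum\epsilon_ic_ig_i$, so their norms agree up to a factor $K$.
The average of $\|\sum\epsilon_ic_ig_i\|^2$ over the signs is $\sum|c_i|^2$.
\ep

\begin{lemma}\label{lem:neu}
Let $F\subset\D^d$ be finite. Suppose that $e_p\in H^\infty(\D^d)$, $p\in F$, satisfy
\[
e_p(p)=1,\qquad \sum_p|e_p|\le C,\qquad
\sum_{p\ne q}|e_p(q)|\le\tau<1\quad(q\in F).
\]
Then $K(F)\le C/(1-\tau)$.
\end{lemma}

\bp
The operator $\{c_p\}\mapsto(\sum c_pe_p)|_F$ on $l^\infty(F)$ is within $\tau$ of
the identity, so it has an inverse of norm at most $1/(1-\tau)$.
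\ep

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:quant}}\label{sec:main}

Taking $k=k^w$ and $f=1$ in (\ref{eq:bessel}) proves $(i)\Rightarrow(ii)$. It also
shows that (\ref{eq:M}) holds if $G^k\le MI$ for all admissible $k$. The implication
$(iv)\Rightarrow(i)$ follows from Lemma~\ref{lem:riesz} on adding finitely many
inequalities (\ref{eq:bessel}). The next lemma gives $(ii)\Rightarrow(iii)$.

\begin{lemma}\label{lem:dual}
Condition (ii) implies (\ref{eq:M}) for some $M$. If (\ref{eq:M}) holds, there are
$\phi_i\in H^\infty(\D^d)$ with
\begin{equation}\label{eq:col}
\phi_i(\lambda_i)=1,\qquad\sum_i|\phi_i|^2\le M\ \mbox{ on }\D^d .
\end{equation}
\end{lemma}

\bp
Let $S(w)$ be the sum in (ii). By (\ref{eq:chr}) it is increasing and positively
homogeneous in $w$. If (\ref{eq:M}) fails for all $M$, there are weights $w_n$ of
integral $1$ with $S(w_n)\ge4^n$. The weight $w=\sum2^{-n}w_n$ then has
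$S(w)\ge2^n$ for all $n$, so (ii) fails.

Now assume (\ref{eq:M}) and fix $n$. Let $\mathcal C$ consist of the real
$g\in L^1(\sigma)$ such that $g\ge\sum_{i\le n}|\phi_i|^2$ a.e.\ for some
$\phi_i\in H^2(\sigma)$ with $\phi_i(\lambda_i)=1$. This set is nonempty and convex.
To see that it is closed, let $g_m\in\mathcal C$ converge to $g$. The associated
$n$-tuples are bounded in $H^2(\sigma)$, so a subsequence has a weak limit
$(\phi_i)$. Then $\phi_i(\lambda_i)=1$, and
$\int_E\sum|\phi_i|^2\,d\sigma\le\int_Eg\,d\sigma$ for all measurable $E$. Thus
$g\in\mathcal C$.

Suppose the constant $M$ is not in $\mathcal C$. The Hahn--Banach theorem gives a
real $v\in L^\infty(\sigma)$ with
\[
\inf_{g\in\mathcal C}\int gv\,d\sigma>M\int v\,d\sigma .
\]
As $\mathcal C$ is stable under adding nonnegative functions, $v\ge0$. For small
$t>0$, the weight $w=v+t$ satisfies
\[
S(w)\ge\inf_{g\in\mathcal C}\int gv\,d\sigma>M\int w\,d\sigma
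\]
by (\ref{eq:chr}), which contradicts (\ref{eq:M}). So $M\in\mathcal C$, and taking
Poisson integrals gives (\ref{eq:col}) for the first $n$ points. Montel's theorem
and a diagonal argument give it for all of them.
\ep

Note that (\ref{eq:col}) forces $M\ge1$. The main step is to convert the $\phi_i$
into functions with prescribed zeros. The use of exponential factors to control the
size is in the spirit of P.~Jones's interpolation formula \cite{jones}.

\begin{lemma}\label{lem:prod}
Assume (\ref{eq:col}), and let $0<\eta<1$. There are $f_i\in H^\infty(\D^d)$ such that
$f_i(\lambda_i)=1$, $f_i(\lambda_j)=0$ whenever $\rho(\lambda_i,\lambda_j)\ge\eta$,
and
\[
\sum_i|f_i|\le M(e/\eta)^{M-1}.
\]
\end{lemma}

\bp
Let $t=\log(1/\eta)$. When $\rho(\lambda_i,\lambda_j)\ge\eta$, choose $h_{ij}$ of norm
at most $e^t$ with $h_{ij}(\lambda_i)=0$ and $h_{ij}(\lambda_j)=1$, and put
\[
u_{ij}=1-h_{ij}\,\phi_j^2\,e^{2t(\phi_j-1)} .
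\]
Then $u_{ij}(\lambda_i)=1$ and $u_{ij}(\lambda_j)=0$. Since
$2\,{\rm Re}\,\zeta-1\le|\zeta|^2$ for every complex $\zeta$,
\[
|u_{ij}|\le1+|\phi_j|^2e^{t|\phi_j|^2}\le e^{(t+1)|\phi_j|^2}.
\]
For the same reason the functions
\[
\phi_i^2\,e^{2(t+1)(\phi_i-1)}
\prod_{j\le n,\ \rho(\lambda_i,\lambda_j)\ge\eta}u_{ij}
\]
are bounded in modulus by
\[
|\phi_i|^2\exp\Bigl[(t+1)\Bigl(\sum_j|\phi_j|^2-1\Bigr)\Bigr]
\le|\phi_i|^2(e/\eta)^{M-1}.
\]
Let $f_i$ be a locally uniform limit of a subsequence as $n\to\infty$, and sum over
$i$.
\ep

Assume (\ref{eq:col}). If the points are at mutual distance at least $\delta$, take
$\eta=\delta$. Then $\sum c_if_i$ interpolates the data $\{c_i\}$, so
$K(\Lambda)\le M(e/\delta)^{M-1}$. Thus weak separation and (iii) imply
interpolation. Conversely, an interpolating sequence is weakly separated and
satisfies (iv).

To prove $(iii)\Rightarrow(iv)$, choose $\eta=\eta(M)<1/(2\sqrt M)$ so small that
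\[
M(1-2\sqrt M\,\eta)^{-2}<\fM+1 .
\]
The function $\phi_j-1$ vanishes at $\lambda_j$ and has norm at most $2\sqrt M$. So
$|\phi_j(\lambda_i)|\ge1-2\sqrt M\,\eta$ if $\rho(\lambda_i,\lambda_j)<\eta$.
Evaluating (\ref{eq:col}) at $\lambda_i$, we find that at most $\fM-1$ other points
lie at distance less than $\eta$ from $\lambda_i$. We can therefore color the points
one at a time with $\fM$ colors, so that points of the same color are at least
$\eta$ apart. Each color class is interpolating by the previous paragraph. This
completes the proof of Theorem~\ref{thm:main}.

Keep $\eta=\eta(M)$, and suppose again that the points are at least $\delta$ apart.
The function $f_i$ of Lemma~\ref{lem:prod} vanishes at all but at most $\fM-1$ of the
other points. For each exception, multiply $f_i$ by a function of norm at most
$1/\delta$ that vanishes there and equals $1$ at $\lambda_i$. This gives the second
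estimate of Theorem~\ref{thm:quant}, with $C_M=M(e/\eta)^{M-1}$.

Finally, let $n=\fM$, and for small $\delta$ consider the points
$(j\delta,0,\dots,0)$, $0\le j<n$. They are at least $\delta$ apart, and
$G^k\le nI\le MI$ for every $k$. By Schwarz's lemma, a function that equals $1$ at
the origin and vanishes at the other points has norm at least
$\delta^{1-n}/(n-1)!$. So the exponent cannot be lowered.
\ep

\section{Construction of finite sets in the bidisk}\label{sec:finite}

In this section and the next, $(x,y)$ are the coordinates on $\D^2$. The following
proposition does not mention kernels; in Section~\ref{sec:glue}, the function
$\omega$ will be built from the entries of Grammians.

\begin{prop}\label{prop:fin}
Let $0<\varepsilon<1$ and $A\ge1$. There is a finite collection $\F$ of finite sets
$F\subset\D^2$, each partitioned into sets $R_1,\dots,R_V$ with
$K(R_\nu)\le1+\varepsilon$, that has the following properties.

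(1) For $F\in\F$ and $p\in F$, some function of norm at most $1+\varepsilon$ equals
$1$ at $p$ and vanishes on $F\setminus\{p\}$.

(2) $K(F)>A$ for all $F\in\F$.

(3) Let $X$ be the union of the sets in $\F$. Let $P\subset\D^2$ have at most $A$
points, and let $\omega:\D^2\times X\to[0,\infty)$ satisfy
\[
\sum_{q\in U}\omega(p,q)\le A
\quad\mbox{whenever } p\in\D^2,\ U\subset X,\ K(U)\le2 .
\]
Then for some $F\in\F$,
\[
\sum_{\nu=1}^V\ \sum_{q\in R_\nu}\ \sum_{p\in P\cup R_1\cup\dots\cup R_{\nu-1}}
\omega(p,q)\le\varepsilon .
\]
\end{prop}

The sets $R_\nu$ will lie on disks through the origin and be indexed by a tree. Near
the disk of each vertex we put a tight cluster of $b$ further disks, and all its
descendants lie very close to these. A function of norm nearly $1$ can be large at a
point of $R_\nu$ and small on the cluster, and this will give (1). But a function of
norm $A$ that takes suitable values on $R_\nu$ cannot be arbitrarily small on all
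$b$ disks. These contributions add up along a branch, which will give (2). The
freedom to move each disk slightly will give (3).

Fix $\theta\in(0,1)$ with $\theta^{-3}<1+\varepsilon$. For $u,a\in\T$ and $N\ge2$ let
\[
D_u=\{(\zeta,u\zeta):|\zeta|\le1\},\qquad
R(a,N)=\{(\zeta,a\zeta):\zeta^N=\theta\}.
\]
We call $R(a,N)$ a {\it row}. The disks $D_u$ cover $\T^2$, so a bound for a sum of
moduli of polynomials that holds on each $D_u$ holds on $\D^2$. For
$p=(\zeta,a\zeta)$ in $R(a,N)$ define
\[
\ell_p=\frac1N\sum_{m=0}^{N-1}\Bigl(\frac x\zeta\Bigr)^m,\qquad
\beta=\frac1\theta\Bigl(\frac{x+\bar ay}2\Bigr)^N .
\]
For $q$ in the row, $\ell_p(q)=\delta_{pq}$ and $\beta(q)=1$. On the closed bidisk,
\begin{equation}\label{eq:ell}
\sum_p|\ell_p|^2=\frac1N\sum_{m=0}^{N-1}|x|^{2m}\theta^{-2m/N}\le\theta^{-2},
\qquad|\beta|\le\theta^{-1}.
\end{equation}
Interpolating with the functions $\ell_p^2$ shows that
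$K(R(a,N))\le\theta^{-2}<1+\varepsilon$.

As $N\to\infty$, the function $\beta$ tends to $0$ at each point of $\D^2$. It also
tends to $0$ uniformly on the disks $D_u$ with $u$ outside any given neighborhood of
$a$. So if $a_1,\dots,a_Q\in\T$ are distinct, Lemma~\ref{lem:neu}, applied to the
functions $\ell_p^2\beta$ of all $Q$ rows, gives
\begin{equation}\label{eq:union}
\limsup_{N\to\infty}K\bigl(R(a_1,N)\cup\dots\cup R(a_Q,N)\bigr)\le\theta^{-3}<2 .
\end{equation}

For $f\in H^\infty(\D^2)$ write $f(\zeta,u\zeta)=\sum_{m\ge0}f_m(u)\zeta^m$. Then $f_m$
is a polynomial of degree at most $m$, and Parseval's identity gives
\begin{equation}\label{eq:pars}
\sum_m|f_m(u)|^2\le\|f\|_\infty^2\qquad(u\in\T).
\end{equation}

\begin{lemma}\label{lem:low}
There are positive integers $T$ and $b$, depending only on $\theta$ and $A$, such
that for each $\gamma\in(0,1]$ the following holds with a constant
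$c=c(\theta,A,\gamma)>0$. Given a row $R(a,N)$, put
\begin{equation}\label{eq:us}
\xi_s=\pi+\gamma s/b,\qquad u_s=ae^{i\xi_s/N}\qquad(1\le s\le b).
\end{equation}
If $\|f\|_\infty\le A$ and $f=x^{N-1}$ on $R(a,N)$, then $|f_m(u_s)|\ge c$ for some
$s$ and some $m$ with $N-1\le m<TN$.
\end{lemma}

\bp
Choose first $T$ and then $b$ so that
\[
\frac{A\theta^T}{1-\theta}\le\frac12,\qquad Ae^{10T}2^{-b}<\frac{1-\theta}2 .
\]
Averaging $\zeta^{1-N}f(\zeta,a\zeta)=1$ over the roots of $\zeta^N=\theta$ gives
\[
\sum_{t\ge0}\theta^tf_{(t+1)N-1}(a)=1 .
\]
The terms with $t\ge T$ contribute at most $1/2$. Hence $|f_m(a)|\ge(1-\theta)/2$ for
some $m$ with $N-1\le m<TN$. By the maximum principle,
$|f_m(u)|\le A\max(1,|u|)^m$ for all complex $u$. So $g(\xi)=f_m(ae^{i\xi/N})$ belongs
to the family
\[
{\mathcal G}=\bigl\{g\mbox{ holomorphic on }\{|\xi|<10\}:\
|g|\le Ae^{10T},\ |g(0)|\ge(1-\theta)/2\bigr\},
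\]
which is compact and does not depend on $a$ or $N$.

No member of $\mathcal G$ vanishes at all the $\xi_s$: these are $b$ distinct points
of modulus less than $5$, so Schwarz's lemma would give
$|g(0)|\le Ae^{10T}2^{-b}$. Therefore $\max_s|g(\xi_s)|$ has a positive minimum $c$
on $\mathcal G$.
\ep

\noindent{\sc Proof of Proposition~\ref{prop:fin}:}
We choose the constants in the following order. With $T$ and $b$ from
Lemma~\ref{lem:low}, let $C=\theta^{-3}(2/\theta)^b$. Take $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:gamma}
\theta^{-3}+2(C+1)\gamma\le1+\varepsilon .
\end{equation}
Let $c$ be the corresponding constant in Lemma~\ref{lem:low}, and take $n$ with
$nc^2/4>A^2$. Consider the rooted tree with $n$ generations in which each vertex
outside the last generation has $b$ children. Number the vertices $1,\dots,V$, with
parents before children, and let $\kappa=1/(2V)$.

To each point $p$ of a row $R(a,N)$ attach two polynomials:
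\[
h_p=\ell_p\,\beta\,\frac{x^N+(\bar ay)^N}{2\theta},\qquad
e_p=\ell_p^2\,\beta\,\prod_{s=1}^b
\frac{(\bar ay)^N-e^{i\xi_s}x^N}{\theta\,(1-e^{i\xi_s})} .
\]
Both equal $1$ at $p$ and vanish on the rest of the row. Since
$|1-e^{i\xi_s}|\ge1$, (\ref{eq:ell}) gives, on the closed bidisk,
\begin{equation}\label{eq:size}
|h_p|\le\theta^{-2}|\beta|\le\theta^{-3},\qquad
\sum_{p\in R(a,N)}|e_p|\le C\theta|\beta|\le C .
\end{equation}
On $D_{u_s}$ we have $(\bar ay)^N=e^{i\xi_s}x^N$. As $|1+e^{i\xi_s}|\le\gamma$,
\begin{equation}\label{eq:onus}
e_p=0\quad\mbox{and}\quad|h_p|\le\theta^{-3}\gamma/2<\gamma\qquad\mbox{on }D_{u_s}.
\end{equation}
Say that the row is {\it small} on a set if, at each point of that set,
\[
\sum_{p\in R(a,N)}|e_p|\le\kappa\qquad\mbox{and}\qquad
\max_{p\in R(a,N)}|h_p|\le\gamma .
\]

We now assign to each vertex $\nu$ an open arc $J_\nu\subset\T$ and a row
$R_\nu=R(a_\nu,N_\nu)$ with $a_\nu\in J_\nu$. The arc $J_1$ is arbitrary, and we put
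$N_0=1$. At step $\nu$, the arc $J_\nu$ and the rows $R_1,\dots,R_{\nu-1}$ are known.
Select $Q$ distinct {\it candidates} in $J_\nu$, where
\begin{equation}\label{eq:Q}
Q\ge A\,(A+N_1+\dots+N_{\nu-1})\,V/\varepsilon .
\end{equation}
Take $N_\nu>TN_{\nu-1}$ so large that:

\begin{itemize}
\item the union $U$ of the rows $R(a,N_\nu)$ over the candidates $a$ has $K(U)\le2$;
\item for each candidate $a$, the points $u_1,\dots,u_b$ of (\ref{eq:us}) lie in
$J_\nu$;
\item for each candidate $a$, the row $R(a,N_\nu)$ is small on
$R_1\cup\dots\cup R_{\nu-1}$, and on $D_u$ for all $u\notin J_\nu$.
\end{itemize}

\noindent
This is possible by (\ref{eq:union}), (\ref{eq:size}) and the decay of $\beta$. Let
$a_\nu$ be any one of the candidates. Around its points $u_1,\dots,u_b$ choose
disjoint open arcs $J_{\nu,1},\dots,J_{\nu,b}\subset J_\nu$ so short that:

\begin{itemize}
\item $R_\nu$ is small on $D_u$ for all $u$ in these arcs;
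\item every polynomial of degree less than $TN_\nu$ that is bounded by $A$ on $\T$
varies by at most $c/2$ on each of them.
\end{itemize}

\noindent
This is possible by (\ref{eq:onus}) and Bernstein's inequality. If $\nu$ has
children, its $s$-th child receives the arc $J_{\nu,s}$.

The outcome is $F=R_1\cup\dots\cup R_V$. The rows are disjoint, because
$|x|=\theta^{1/N_\nu}$ on $R_\nu$. Fix every choice above, except that of $a_\nu$
among the candidates, as a function of the earlier choices. There are then finitely
many outcomes, and they form $\F$.

\vskip 5pt
{\it Property (1).}
Each $R_\nu$ is small on every other row $R_\mu$. For $\mu<\nu$ this was arranged. If
$\mu$ is a descendant of $\nu$, then $a_\mu$ lies in some $J_{\nu,s}$. In the
remaining case neither vertex descends from the other, so $J_\mu$ and $J_\nu$ are
disjoint and $a_\mu\notin J_\nu$. Consequently
\[
\sum_{p\in F\setminus\{q\}}|e_p(q)|\le V\kappa=\tfrac12\qquad(q\in F).
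\]

For $u\in\T$, the vertices $\nu$ with $u\in J_\nu$, if there are any, form a path
starting at the root. For all of them but the last, $u$ lies in some $J_{\nu,s}$. So
at most one row fails to be small on $D_u$, and $\sum_{p\in F}|e_p|\le C+1$.
Lemma~\ref{lem:neu} now gives
\[
K(F)\le2(C+1).
\]
What matters is that this bound does not involve $\gamma$ or $n$.

For $p\in F$ we have $|h_p|\le\gamma$ on $F\setminus\{p\}$. So there is a function $g$
of norm at most $2(C+1)\gamma$ that vanishes at $p$ and agrees with $h_p$ on the rest
of $F$. By (\ref{eq:gamma}) and (\ref{eq:size}), $h_p-g$ has norm at most
$1+\varepsilon$, and it takes the required values.

\vskip 5pt
{\it Property (2).}
If $K(F)\le A$, there is an $f$ of norm at most $A$ that equals $x^{N_\nu-1}$ on
$R_\nu$ for every $\nu$. By Lemma~\ref{lem:low} and the choice of the arcs, each
vertex $\nu$ has indices $s(\nu)$ and $m(\nu)$ with
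\[
N_\nu-1\le m(\nu)<TN_\nu,\qquad|f_{m(\nu)}|\ge c/2\ \mbox{ on }J_{\nu,s(\nu)} .
\]
The $m(\nu)$ are distinct, since $N_{\nu+1}>TN_\nu$. Start at the root, and pass from
each vertex $\nu$ to its child number $s(\nu)$. We visit $n$ vertices, whose arcs
$J_{\nu,s(\nu)}$ are nested. For $u$ in the smallest arc,
\[
\sum_m|f_m(u)|^2\ge nc^2/4>A^2,
\]
which contradicts (\ref{eq:pars}).

\vskip 5pt
{\it Property (3).}
At step $\nu$, the union $U$ of the candidate rows lies in $X$ and has $K(U)\le2$. So
the sum of $\omega(p,q)$ over $q\in U$ and $p\in P\cup R_1\cup\dots\cup R_{\nu-1}$ is
at most $A(A+N_1+\dots+N_{\nu-1})$. By (\ref{eq:Q}), one of the $Q$ disjoint candidate
rows contributes at most $\varepsilon/V$. Choose such a row at every step.
\ep

\section{Proof of Theorem \ref{thm:count}}\label{sec:glue}

It is enough to treat $d=2$. For larger $d$, restrict the kernels to
$\D^2\times\{0\}$. Bounded analytic functions on this slice extend to $\D^d$ with the
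same norm, so the hypotheses pass to the slice and the conclusions pass back.

We shall move the sets of Proposition~\ref{prop:fin} apart with the automorphisms
\[
\alpha_t(x,y)=\Bigl(\frac{x+t}{1+tx},\,y\Bigr),\qquad0<t<1 .
\]
These preserve interpolation constants. The next lemma is needed only for
inadmissible kernels, since for admissible ones Lemma~\ref{lem:riesz} gives $C_k=4$.

\begin{lemma}\label{lem:unif}
For each $k\in\mathcal K$ there is a constant $C_k$ with the following property. If
$U$ is finite and $K(U)\le2$, then the normalized Grammian of $k$ on $\alpha_t(U)$
has norm at most $C_k$ for all $t$ sufficiently close to $1$.
\end{lemma}

\bp
If not, then for each $j\ge1$ there is a finite $U_j$ with $K(U_j)\le2$ such that the
Grammian on $\alpha_t(U_j)$ has norm greater than $j$ for values of $t$ arbitrarily
close to $1$. Let $\psi=(1+x)/2$. We choose inductively such a value $t_j$, and a
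function $\psi_j=\psi^{n_j}-\psi^{n_j'}$ with $n_j<n_j'$, so that
\[
|\psi_j-1|<2^{-j-3}\quad\mbox{on }W_j=\alpha_{t_j}(U_j),
\]
and so that the sets $O_j=\{x\in\overline\D:|\psi_j(x)|\ge2^{-j-3}\}$ are disjoint.

To do this, note that $O_1,\dots,O_{j-1}$ are compact and omit $1$. Take $n_j$ with
$|\psi|^{n_j}<2^{-j-4}$ on them. Then take $t_j$ with $|\psi^{n_j}-1|<2^{-j-4}$ on
$W_j$, and finally $n_j'$ with $|\psi|^{n_j'}<2^{-j-4}$ on $W_j$.

Given data of modulus at most $1$ on $W=\bigcup W_j$, interpolate them on $W_j$ by a
function $f_j$ of norm at most $2$. Then $\sum\psi_jf_j$ has norm at most $5$ and
matches the data to within $1/4$. By iteration, $W$ is interpolating. Its Grammian is
unbounded, contrary to the hypothesis on $\mathcal K$.
\ep

List the members of $\mathcal K$ as $k_1,k_2,\dots$, with repetitions if necessary.
We construct finite sets $F_1,F_2,\dots$ in turn. At stage $j$, let
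$P_j=F_1\cup\dots\cup F_{j-1}$, and apply Proposition~\ref{prop:fin} with
\[
\varepsilon=2^{-j},\qquad A=\max\{j,\ \#P_j,\ C_{k_1}+\dots+C_{k_j}\}.
\]
The set $X$ is finite. So we can take $t$ close enough to $1$ that the bound of
Lemma~\ref{lem:unif} holds for $k_1,\dots,k_j$ and all $U\subset X$ with $K(U)\le2$,
and that the first coordinates satisfy
\begin{equation}\label{eq:far}
\prod_{p\in P_j}\ \prod_{q\in\alpha_t(X)}
\left|\frac{p^1-q^1}{1-\overline{q^1}p^1}\right|\ \ge\ 1-2^{-j}.
\end{equation}
By (\ref{eq:bessel}), applied to normalized kernel functions,
\[
\omega(p,q)=\sum_{l\le j}\bigl|G^{k_l}(\alpha_t(p),\alpha_t(q))\bigr|^2
\]
satisfies the hypothesis of Proposition~\ref{prop:fin}(3). Let $F$ be the set
obtained there with $P=\alpha_t^{-1}(P_j)$, and put $F_j=\alpha_t(F)$. We continue to
call the sets $\alpha_t(R_\nu)$ rows.

Let $\Lambda=\bigcup F_j$; the union is disjoint by (\ref{eq:far}). Since $K(F_j)>j$,
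the sequence $\Lambda$ is not interpolating.

Let $p\in F_j$. By (\ref{eq:far}), the first coordinates of the points of
$\Lambda\setminus F_j$ are the zeros of a Blaschke product $B$ with
$|B(p^1)|\ge\prod_{i\ge j}(1-2^{-i})$. Multiply $B(x)/B(p^1)$ by the function from
Proposition~\ref{prop:fin}(1) that separates $p$ from the rest of $F_j$. The product
equals $1$ at $p$, vanishes on $\Lambda\setminus\{p\}$, and has norm at most
\[
(1+2^{-j})\prod_{i\ge j}(1-2^{-i})^{-1}.
\]
This tends to $1$ as $j\to\infty$, which proves (1).

Now fix $k=k_l$, and write $G^k=D+E$, where $D$ is the block diagonal part of $G^k$
with respect to the rows. For $j\ge l$, the entries of $E$ indexed by
$(P_{j+1}\times P_{j+1})\setminus(P_j\times P_j)$ have squared moduli summing to at
most $2\cdot2^{-j}$, by the choice of $F_j$. So $E$ is Hilbert--Schmidt. All but
finitely many blocks of $D$ have norm at most $C_k$, because rows have interpolation
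constant at most $2$. This proves (2).

If $k$ is admissible, Lemma~\ref{lem:riesz} shows that the blocks of $D$ coming from
$F_j$ lie between $(1+2^{-j})^{-2}I$ and $(1+2^{-j})^2I$. Hence $D-I$ is compact, and
so is $G^k-I$. If $G^kc=0$ for some $c\in l^2$, then $\sum\bar c_ig_i=0$ in $\hk$, and
applying $M_{\chi_i}^*$ gives $c_i=0$ for each $i$. So $G^k$ is injective, and by the
Fredholm alternative it is invertible. This proves (3).
\ep

\begin{thebibliography}{99}

\bibitem{am} J.~Agler and J.~E.~McCarthy, Interpolating sequences on the bidisk,
{\it Internat. J. Math.} 12 (2001), 1103--1114; arXiv:1610.02379.

\bibitem{ahmr} A.~Aleman, M.~Hartz, J.~E.~McCarthy and S.~Richter, Interpolating
sequences in spaces with the complete Pick property, {\it Int. Math. Res. Not.}
(2019), 3832--3854; arXiv:1701.04885.

\bibitem{amar} E.~Amar, {\it Ensembles d'interpolation dans le spectre d'une
alg\`ebre d'op\'erateurs}, thesis, Orsay, 1977.

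\bibitem{ando} T.~And\^o, On a pair of commutative contractions, {\it Acta Sci.
Math. (Szeged)} 24 (1963), 88--90.

\bibitem{bcl} B.~Berndtsson, S.-Y.~A.~Chang and K.-C.~Lin, Interpolating sequences
in the polydisc, {\it Trans. Amer. Math. Soc.} 302 (1987), 161--169.

\bibitem{bc} A.~Biswas and V.~S.~Chandel, Interpolating sequences for the Banach
algebras generated by a class of test functions, arXiv:2104.05461.

\bibitem{car} L.~Carleson, An interpolation problem for bounded analytic functions,
{\it Amer. J. Math.} 80 (1958), 921--930.

\bibitem{cd} N.~Chalmoukis and A.~Dayan, Simply interpolating and Carleson sequences
for Hardy spaces in the polydisc, arXiv:2412.09099.

\bibitem{clw} B.~Cole, K.~Lewis and J.~Wermer, Pick conditions on a uniform algebra
and von Neumann inequalities, {\it J. Funct. Anal.} 107 (1992), 235--254.

\bibitem{jones} P.~W.~Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a
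half-plane, {\it Acta Math.} 150 (1983), 137--152.

\bibitem{mal} M.~P.~Maletzki, Interpolating sequences for dual uniform algebras,
arXiv:2607.23796.

\bibitem{rw} M.~Raghupathi and B.~D.~Wick, Some remarks about interpolating sequences
in reproducing kernel Hilbert spaces, arXiv:1109.1857.

\bibitem{var} N.~Th.~Varopoulos, Sur la r\'eunion de deux ensembles d'interpolation
d'une alg\`ebre uniforme, {\it C. R. Acad. Sci. Paris S\'er. A} 272 (1971), 950--952.

\end{thebibliography}
\end{document}
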